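\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Rey}{\operatorname{Rey}}
\newcommand{\Sn}{\mathfrak S_n}

\title[The quartic threshold from one identity]
{Discriminants of derivatives:\\ the quartic threshold from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riener and Shapiro proved that the discriminant of the $(n-4)$-th
derivative of a polynomial of degree $n$ lies in the square-graph cone
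exactly when $n\le22$, and that for larger $n$ it is a sum of nine orbits
of squares. Their proof uses nineteen separate rational certificates, a
calculation for each of $212$ graphs, and Gram matrices found by a
numerical search. We deduce the whole theorem from one identity with
thirteen terms, valid for all $n\ge4$, and a short argument about vertex
covers. The proof needs no computer, and all its data are printed here.
A separate short argument shows that the discriminant of every derivative
is a sum of squares.
\end{abstract}

\subjclass[2020]{Primary 26C10, 05C31; Secondary 12D10, 05E05}

\keywords{discriminant, square-graph cone, sum of squares, central
moments, vertex cover}

\maketitle

\section{Introduction}

Let $P(t)=\prod_{i=1}^n(t-x_i)$. For real $x_i$ the derivatives of $P$
have only real zeros, so each $\disc(P^{(k)})$ is a nonnegative polynomial
in the differences $x_i-x_j$. Sottile and Mukhin conjectured that
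$\disc(P')$ is a sum of squares, and this was proved by Sanyal, Sturmfels
and Vinzant \cite{SSV}. Alexandersson and Shapiro \cite{AS} proposed a
more rigid certificate for all $k$. By a \emph{graph} we mean a loopless
multigraph, with edges and degrees counted with multiplicity. For a graph
$\Gamma$ with vertices in $\{1,\ldots,n\}$ and a polynomial $f$, put
\[
M_\Gamma=\prod_{ij\in E(\Gamma)}(x_i-x_j)^2,\qquad
\Rey(f)=\frac1{n!}\sum_{\sigma\in\Sn}\sigma f .
\]
The conjecture of \cite{AS} says that $\disc(P^{(k)})$ is a nonnegative
combination of the polynomials $\Rey(M_\Gamma)$.

Riener and Shapiro \cite{RS} disproved it by settling the case $k=n-4$,
the \emph{terminal quartic}. Following them, write
\[
\Delta_{n,4}=\disc\Bigl(\frac{24}{n!}P^{(n-4)}\Bigr).
\]
Let $\cC_{n,12}$ be the \emph{square-graph cone}, generated by the
$\Rey(M_\Gamma)$ where $\Gamma$ has six edges. Let $\Sigma_{n,12}$ be the
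cone of symmetric forms of degree twelve that are sums of squares of
polynomials in the differences.

\begin{theorem}[{\cite[Theorem~1.4]{RS}}]\label{thm:main}
Let $n\ge4$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n\le22$, then $\Delta_{n,4}\in\cC_{n,12}$.
\item If $n\ge23$, then an explicit linear functional $\Lambda_n$ is
nonnegative on $\cC_{n,12}$ and negative on $\Delta_{n,4}$. In particular,
$\Delta_{n,4}\notin\cC_{n,12}$.
\item For every $n$ we have $\Delta_{n,4}\in\Sigma_{n,12}$. There are
$c_1,\ldots,c_9\in\QQ(n)$ and forms $f_1,\ldots,f_9$ in the differences,
with coefficients in $\QQ[n]$, such that for all $n\ge23$
\[
\Delta_{n,4}=\sum_{j=1}^9c_j(n)\Rey(f_j^2),\qquad c_j(n)>0.
\]
\end{enumerate}
\end{theorem}

In \cite{RS} each part has its own machine calculation, recorded in an
electronic supplement. Part (a) is proved separately for each of the
nineteen values of $n$. In part (b) the functional is evaluated on all
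$212$ graphs with six edges. The nine orbits come from higher Specht
polynomials and Gram matrices over $\QQ(n)$, whose principal minors have
numerators of degree up to $64$. That paper also factors a Hermite
matrix, which gives a short proof of $\Delta_{n,4}\in\Sigma_{n,12}$ but
not of the other assertions.

The purpose of this note is to give a simpler proof. We replace the roots
by independent random variables and take expectations. No information is
lost, the polynomial attached to a graph no longer depends on $n$, and
disjoint unions become products. In these coordinates $\Delta_{n,4}$ is a
combination of thirteen graphs, mostly unions of multiple edges and
triangles, and eleven of the coefficients are visibly nonnegative
(Proposition~\ref{prop:identity}). The two remaining terms are absorbed by
four relations between graphs when $n\le22$, and by one extra square when
$n\ge23$. The enumeration of graphs is replaced by a pairing of vertex
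covers. The only lengthy step is the comparison of thirteen coefficients
in Proposition~\ref{prop:identity}, and its data are tabulated in full.

Several ingredients come from earlier work. Recovering a symmetric
polynomial from its expectation goes back to Halmos \cite{Halmos}, and is
a form of the symbolic method of invariant theory \cite{KR}. Up to
scaling, the resulting coordinates are those of the partition-graph basis
of \cite{AS}. The functional $L$ of Section~\ref{sec:threshold} is taken
from \cite[Section~4]{RS}, where it forms three of the terms of the
separator, and the sextic in \eqref{eq:LPhi} also appears there. No result
of \cite{AS} or \cite{RS} is used in the proofs.

Section~\ref{sec:moments} sets up the moment coordinates, and
Section~\ref{sec:identity} proves the identity. Parts (a) and (b) are
proved in Section~\ref{sec:threshold}, and part (c) in
Section~\ref{sec:sos}. Section~\ref{sec:higher}, which is independent of
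the rest, treats sums of squares for all derivatives.
Appendix~\ref{app:tables} contains the tables.

\section{Graph monomials and moments}\label{sec:moments}

We first pass from symmetric polynomials to their expectations, and then
compute these for the few graphs that we need.

\subsection{Taking expectations}
Let $X_1,X_2,\ldots$ be independent copies of a finitely supported real
random variable with mean zero and moments $\mu_k$. For a polynomial $f$,
let $\E f$ be the mean of $f(X_1,X_2,\ldots)$. This is the polynomial in
$\mu_2,\mu_3,\ldots$ given by the rule
\[
x_1^{k_1}x_2^{k_2}\cdots\longmapsto\mu_{k_1}\mu_{k_2}\cdots,
\qquad \mu_0=1,\quad\mu_1=0 .
\]
It is unchanged by permuting the variables, and it is multiplicative over
disjoint sets of variables. We abbreviate $a=\mu_2$, $b=\mu_3$, $c=\mu_4$,
and write $\mu_\lambda=\prod_i\mu_{\lambda_i}$ for a partition $\lambda$.

\begin{lemma}\label{lem:transfer}
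Let $F$ and $f_1,\ldots,f_m$ be translation-invariant polynomials in
$x_1,\ldots,x_n$, with $F$ symmetric. If $\E F=\sum_jc_j\E f_j$, then
$F=\sum_jc_j\Rey(f_j)$.
\end{lemma}

\begin{proof}
The difference $D=F-\sum_jc_j\Rey(f_j)$ is symmetric and has mean zero.
As it is translation invariant, its mean remains zero when we drop the
condition $\mu_1=0$. The means of the monomial symmetric polynomials are
nonzero multiples of distinct monomials in $\mu_1,\mu_2,\ldots$. For each
$d$ the vectors $(\mu_1,\ldots,\mu_d)$ fill an open set, as one sees by
varying the weights on $d+1$ fixed points. Hence $D=0$.
\end{proof}

Let $\cG_v$ be the cone generated by the $\E M_\Gamma$, where $\Gamma$ has
six edges and at most $v$ vertices. By the lemma,
$\Delta_{n,4}\in\cC_{n,12}$ as soon as $\E\Delta_{n,4}\in\cG_n$.

\subsection{The graphs}
We use disjoint unions of the following graphs. The four polynomials
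$K,G,V,Y$ are written out in Table~\ref{tab:graphs}.
\[
\begin{array}{lcll}
\toprule
\text{edges}&\text{vertices}&\E M_\Gamma&\\
\midrule
12&2&2a&\\
12,12&2&2B&B=c+3a^2\\
12,12,12&2&2C&C=\mu_6+15ac-10b^2\\
12,13,23&3&6T&T=ac-b^2-a^3\\
12,12,13,23&3&4U&U=a\mu_6-3b\mu_5+2c^2-3a^2c+2ab^2\\
12,13,14&4&S&S=\mu_6+3ac+4a^3\\
12,13,23,34&4&2R&R=a\mu_6-2b\mu_5+c^2+a^2c-2ab^2-3a^4\\
12,13,14,23,24,34&4&24K&\\
12,12,13,23,34,45&5&4G&\\
12,13,23,14,25,36&6&6V&\\
12,13,14,25,36,47&7&Y&\\
\bottomrule
\end{array}
\]
To obtain these values, average over one variable at a time. A pendant
edge at $x$ gives the factor $x^2+a$, and a pendant path of two edges
gives $2ax^2-2bx+c+a^2$. This yields $S$ and $Y$. Heine's formula
\[
\E\Bigl(\prod_{i<j\le k}(x_i-x_j)^2\prod_{i\le k}w(x_i)\Bigr)
=k!\det\bigl(\E(x^{i+j}w(x))\bigr)_{0\le i,j<k}
\]
yields $T$ and $K$ for $w=1$, and $V$ for $w=x^2+a$. Finally, put
$\omega_j=\mu_jx^2-2\mu_{j+1}x+\mu_{j+2}$. A triangle attached at $x$
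gives the factor $2(\omega_0\omega_2-\omega_1^2)$, which yields $R$. If
the edge opposite to $x$ is doubled, the factor is twice
\begin{align*}
\omega_0\omega_4-4\omega_1\omega_3+3\omega_2^2
={}&Bx^4-(2\mu_5+4ab)x^3+(\mu_6-9ac+8b^2)x^2\\
&+(6a\mu_5-4bc)x+a\mu_6-4b\mu_5+3c^2,
\end{align*}
which yields $U$ and $G$.

Comparing rows of Table~\ref{tab:graphs} gives four relations:
\begin{align}
G+aBC+8T^2-B^3&=2BR+V\in\cG_6,\label{eq:r1}\\
B^3-8T^2+8a^2U+4aBT&=Y\in\cG_7,\label{eq:r2}\\
TC-10T^2-2aBT&=TS\in\cG_7,\label{eq:r3}\\
4K-4T^2+G+aBC+8a^2U&=3V+Y+2TS\in\cG_7.\label{eq:r4}
\end{align}

\section{An identity for the terminal quartic}\label{sec:identity}

From now on $N=n-3$, and $(N)_k=N(N-1)\cdots(N-k+1)$.

\begin{proposition}[thirteen-term identity]\label{prop:identity}
For every $n\ge4$ we have $\E\Delta_{n,4}=\kappa_n\Phi$, where
\[
\kappa_n=\frac{110592}{n^5(n-1)^4(n-2)^3(n-3)^3},\qquad
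\Phi=\sum_{i=1}^{13}\gamma_iF_i,
\]
and $F_i$, $\gamma_i$ are as follows. The number of vertices of the graph
of $F_i$ is denoted by $v_i$.
\[
\begin{array}{rlrl}
\toprule
i&F_i&v_i&\gamma_i\\
\midrule
1&K&4&2N^3(N+1)(N^2+8N+27)\\
2&G&5&2N^3(N^2-1)(N+6)\\
3&TC&5&2N^3(N^2-1)\\
4&aBC&6&4N^3(N^2-1)(N-2)\\
5&B^3&6&\tfrac12(N)_3\,N^2(N-17)\\
6&T^2&6&-(N)_3\,(N^4-9N^3-100N^2-108N-72)\\
7&aBT&7&2(N)_4\,(N-1)(N^2+4N-24)\\
8&a^2U&7&2(N)_4\,N(N+1)(N+8)\\
9&a^3C&8&2(N)_5\,N(N+1)\\
10&a^2B^2&8&\tfrac12(N)_5\,(11N^2-31N+12)\\
11&a^3T&9&(N)_6\,(N^2+4N-24)\\
12&a^4B&10&\tfrac14(N)_7\,(11N-16)\\
13&a^6&12&\tfrac14(N)_9\\
\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
Let $e_j$ be the elementary symmetric polynomials in the roots, and put
$m_j=e_j/\binom nj$. Then
$\frac{24}{n!}P^{(n-4)}=t^4-4m_1t^3+6m_2t^2-4m_3t+m_4$, and the classical
formula for the discriminant of a quartic gives
\[
\frac{\Delta_{n,4}}{256}=(m_4-4m_1m_3+3m_2^2)^3
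-27(m_2m_4+2m_1m_2m_3-m_2^3-m_3^2-m_1^2m_4)^2 .
\]
Multiplying out, we get
\begin{equation}\label{eq:expansion}
\frac{(n)_3}{\kappa_n}\,\Delta_{n,4}=\sum_\nu u_\nu e_\nu,
\qquad e_\nu=\prod_ie_{\nu_i},
\end{equation}
with the sixteen partitions $\nu$ and weights $u_\nu$ of
Table~\ref{tab:counts}.

The coefficient of $x^\lambda$ in $e_\nu$ is the number $A_{\nu\lambda}$
of $0$--$1$ matrices with row sums $\nu$ and column sums $\lambda$. Only
partitions $\lambda$ with no part $1$ contribute to the expectation. Each
$\nu$ has at most six parts, one of which is at least $3$, so we need only
those $\lambda$ with $\lambda_1\le6$ and length $\ell\ge3$. There are
thirteen of them. Let $z_\lambda$ be the product of the factorials of the
multiplicities of the parts of $\lambda$. The orbit of $x^\lambda$ has
$(n)_\ell/z_\lambda$ elements, a formula which also covers the case
$\ell>n$. The proposition is therefore equivalent to the thirteen
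equations
\begin{equation}\label{eq:columns}
\sum_i\gamma_i\,[\mu_\lambda]F_i=\frac{(N)_{\ell-3}}{z_\lambda}\,w_\lambda,
\qquad\text{where}\quad w_\lambda=\sum_\nu u_\nu A_{\nu\lambda}.
\end{equation}
Appendix~\ref{app:tables} lists $A_{\nu\lambda}$, $w_\lambda$ and
$[\mu_\lambda]F_i$, and substitution confirms each equation. For example,
the one for $\lambda=543$ reads $2\gamma_1-2\gamma_2=12N^3(N+1)(N+11)$.
The first five equations determine $\gamma_1,\ldots,\gamma_5$, and each
later one brings in one new $\gamma_i$.
\end{proof}

Two properties can be read off from the list. First, $\gamma_i$ is
divisible by $(N)_{v_i-3}$, so it vanishes when $n<v_i$. Second,
$\gamma_i\ge0$ for all $n\ge4$, unless $i=5$ or $i=6$.

\section{The square-graph threshold}\label{sec:threshold}

Both sides of the threshold are governed by the following functional on
polynomials in the moments:
\[
L=[b^4]+4\,[bc\mu_5]+8\,[c^3].
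\]
By Table~\ref{tab:graphs}, it takes the values $1,10,8,1$ on
$K,TC,B^3,T^2$ and vanishes on the other $F_i$. Hence
\begin{equation}\label{eq:LPhi}
\begin{aligned}
L(\Phi)&=\gamma_1+10\gamma_3+8\gamma_5+\gamma_6\\
&=-N\bigl(N^3(N^3-18N^2-29N-108)+154N^2-144\bigr).
\end{aligned}
\end{equation}
The inner cubic is at most $-108$ for $1\le N\le19$, and it is positive
for $N\ge20$. Thus $L(\Phi)>0$ for $16\le N\le19$, and $L(\Phi)<0$ for
$N\ge20$.

\subsection{Certificates up to the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)}]
We show that $\Phi\in\cG_n$ for $1\le N\le19$.

Suppose first that $N\le15$, so that $\gamma_5\le0$. Subtract
$-\gamma_5$ times the left side of \eqref{eq:r1} from $\Phi$. This removes
$B^3$, and the coefficients of $G$, $aBC$ and $T^2$ become
\begin{align*}
\gamma_2+\gamma_5&=\tfrac12N^3(N-1)(5N^2+9N+58),\\
\gamma_4+\gamma_5&=\tfrac92N^3(N-1)^2(N-2),\\
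\gamma_6+8\gamma_5&=(N)_3\bigl(N^2(15-N)(N+2)+2N^2+108N+72\bigr).
\end{align*}
All coefficients are now nonnegative. Every graph with more than $n$
vertices has coefficient zero, including those of \eqref{eq:r1}, because
$\gamma_5=0$ for $n<6$. Hence $\Phi\in\cG_n$.

Now let $16\le N\le19$, so that all our graphs have fewer than $n$
vertices. Subtract from $\Phi$ the left sides of
\eqref{eq:r1}--\eqref{eq:r4}, with the respective weights
\[
\max(-\gamma_5,0),\qquad\max(\gamma_5,0),\qquad\gamma_3,\qquad\gamma_1/4 .
\]
This removes $K$, $TC$ and $B^3$, and the coefficient of $T^2$ becomes
$L(\Phi)>0$. Put $\varepsilon=\gamma_1/4+|\gamma_5|$. The coefficients
$\gamma_2,\gamma_4$ drop by at most $\varepsilon$, the coefficients
$\gamma_7,\gamma_8$ drop by at most $8\varepsilon$, and the others do not
change. For $i=1,2,4,7,8$ the ratio $\gamma_i/N^3$ is a product of
positive increasing factors in this range, and $|\gamma_5|\le306N^3$.
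Evaluating at $N=19$ and $N=16$ gives
\[
\varepsilon<6000N^3,\qquad \gamma_2,\gamma_4>11000N^3,\qquad
\gamma_7,\gamma_8>90000N^3 .
\]
So the remaining coefficients are nonnegative, and $\Phi\in\cG_n$.
\end{proof}

\subsection{The separating functional}
A \emph{cover} of a graph is a set of vertices meeting every edge.

\begin{lemma}\label{lem:covers}
Let $\Gamma$ have six edges, maximum degree at most three, and no cover
with at most two vertices. Then $L(\E M_\Gamma)\ge0$.
\end{lemma}

\begin{proof}
We name vertices by their variables. For a set $Z$ of vertices, let $M_Z$
be $M_\Gamma$ with the variables outside $Z$ set to zero. It vanishes
unless $Z$ is a cover. Grouping monomials by their support, we write
$L(\E M_\Gamma)$ as a sum of contributions of the covers of sizes three
and four.

\emph{Covers of size three.} Each vertex of such a cover $Z=\{x,y,z\}$ has
a neighbor outside $Z$, since otherwise the other two would form a cover.
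Hence $M_Z=x^2y^2z^2h$, where $h$ is a product of three factors of the
forms $x^2$ and $(x-y)^2$, and each variable occurs in at most two of
them. Let $\alpha$ be the coefficient of $x^2y^2z^2$ in $h$, and let
$\beta$ be the sum of the coefficients of the six monomials of type
$x^3y^2z$. The contribution of $Z$ is $8\alpha+4\beta$. Up to symmetry,
the possibilities are these:
\[
\begin{array}{lrrr}
\toprule
h&\alpha&\beta&8\alpha+4\beta\\
\midrule
x^4y^2,\quad (x-y)^2x^2y^2,\quad (x-y)^2z^4&0&0&0\\
x^2y^2z^2,\quad (x-y)^2(x-z)^2y^2&1&0&8\\
(x-y)^2(x-z)^2(y-z)^2&-6&12&0\\
(x-y)^2x^2z^2&1&-2&0\\
(x-y)^4z^2&6&-8&16\\
\bottomrule
\end{array}
\]
All these contributions are nonnegative.

\emph{Covers of size four.} A cover $Z=\{x,y,z,w\}$ contributes the
coefficient of $(xyzw)^3$ in $M_Z$. This is zero if some vertex of $Z$ has
no neighbor in $Z$. It is nonnegative if $Z$ splits into two pairs, neither
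of which spans an edge: changing the signs of one pair fixes $(xyzw)^3$
and makes all coefficients of $M_Z$ nonnegative. In every other case some
vertex, say $w$, is adjacent to the other three. Indeed, a simple graph on
four vertices with degrees in $\{1,2\}$ is a matching, a path or a
four-cycle, and each of these splits as above.

Such a vertex $w$ has no further edges. So $Z'=\{x,y,z\}$ is a cover, and
with its polynomial $h$ we have $M_Z=(w-x)^2(w-y)^2(w-z)^2h$. The
coefficient of $w^3$ here is
\[
-\bigl(8xyz+2(x^2y+x^2z+y^2x+y^2z+z^2x+z^2y)\bigr)h,
\]
so $Z$ contributes $-8\alpha-2\beta$. Pair $Z$ with $Z'$, choosing one $w$
if there are several. The pair contributes $2\beta$. No $Z'$ is used
twice, since two vertices $w,w'$ with the same three neighbors would meet
all six edges.

\emph{Pairs with $\beta<0$.} If there are none, we are done. If some pair
has $h=(x-y)^4z^2$, then $\Gamma$ is the graph of $G$, and $L(G)=0$.
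Otherwise every pair contributes at least $-4$, and some pair has
$h=(x-y)^2x^2z^2$. The edges of $\Gamma$ are then $wx,wy,wz,xy,xx',zz'$,
where $x',z'\notin Z$ may coincide. Only $w$ and $x$ have degree three, so
there are at most two pairs. The cover $\{w,x,z\}$ contains both $w$ and
$x$, so it is unpaired. Its polynomial $h$ is $(w-x)^2(w-z)^2x^2$, so it
contributes $8$. The total is at least $8-4-4=0$.
\end{proof}

The graphs excluded from the lemma are handled by two penalty terms, both
of which vanish on the discriminant.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(b)}]
Define
\[
\Lambda_n(F)=L(\E F)+2^{13}\,[a^2\mu_8]\,\E F
+2^{26}\,n(n-1)\,F(1,-1,0,\ldots,0).
\]
In \eqref{eq:expansion} every term contains $e_3$ or $e_4$ and has degree
at most six in each variable. So the last two terms of $\Lambda_n$ vanish
on $\Delta_{n,4}$, and $\Lambda_n(\Delta_{n,4})=\kappa_nL(\Phi)<0$ for
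$n\ge23$ by \eqref{eq:LPhi}.

Now let $F=\Rey(M_\Gamma)$, where $\Gamma$ has six edges. The absolute
values of the coefficients of $M_\Gamma$ add up to at most $4^6$. The
three terms of $\Lambda_n(F)$ are therefore at least $-2^{15}$, $-2^{25}$
and $0$.

Suppose that two vertices form a cover. A random permutation gives them
the values $1,-1$ with probability $1/(n(n-1))$, and then $M_\Gamma\ge1$.
The third term is thus at least $2^{26}$, and $\Lambda_n(F)>0$.

Suppose that no two vertices form a cover. Then all degrees are at most
four, and deleting a vertex $x$ of degree four leaves two disjoint edges.
The coefficient of $x^8$ in $M_\Gamma$ then has expectation $4a^2$. So if
such a vertex exists, the second term is at least $2^{15}$, and
$\Lambda_n(F)\ge0$. If none exists, the second term is zero and
Lemma~\ref{lem:covers} applies.
\end{proof}

\section{Nine orbits of squares}\label{sec:sos}

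Beyond the threshold, the only negative coefficient in $\Phi$ is that of
$T^2$. One square that does not come from a graph makes up for it. Put
$\delta_i=x_{2i-1}-x_{2i}$. Since
$\E\bigl(\delta_1^2(x_1+x_2)\bigr)=2b$ and
$\E\bigl(\delta_1^2(x_1+x_2)^2\bigr)=2c-2a^2$, we have
\begin{equation}\label{eq:square}
\E\bigl(\delta_1^2\delta_2^2(x_1+x_2+x_3+x_4-4x_5)^2\bigr)
=8(ac+b^2+7a^3)=8(2aB-T).
\end{equation}
This will give thirteen orbits. The next lemma merges six of them into two.

\begin{lemma}\label{lem:merge}
There are forms $f,f'$ of degree six in the differences of
$x_1,\ldots,x_{23}$, with coefficients in $\QQ[n]$, such that
\[
\sum_{i=8}^{13}\gamma_iF_i=\E(f^2)+(n-22)\,\E(f'^2).
\]
\end{lemma}

\begin{proof}
Call $g,g'$ \emph{orthogonal} if $\E(gg')=0$. This holds whenever some
transposition fixes one of them and changes the sign of the other. With
$\theta=(x_7-x_8)(x_7-x_9)(x_8-x_9)$, put
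\[
(g_8,\ldots,g_{13})=
\bigl(\delta_4\theta,\ \ \delta_1\delta_3^3,\ \ \delta_1^2\delta_2^2,\ \
\delta_2\theta,\ \ \delta_1\delta_2\delta_3^2,\ \
\delta_1\delta_2\delta_3\delta_4\bigr).
\]
Their signs under the transpositions $(12),(34),(56),(78)$ distinguish any
two of them, except $g_8$ and $g_{10}$. These two involve disjoint
variables, and $\E g_8=0$ because the three cyclic shifts of $g_8$ in
$x_7,x_8,x_9$ add up to zero. So the $g_i$ are pairwise orthogonal.

Let $\eta_1,\ldots,\eta_{21}$ be the products of two distinct differences
among the seven differences
$x_{10}-x_{11},\,x_{12}-x_{13},\,\ldots,\,x_{22}-x_{23}$. They are pairwise
orthogonal, and $\E(\eta_k^2)=4a^2$. Hence all the products $g_i\eta_k$ are
pairwise orthogonal, and $\E\bigl((g_i\eta_k)^2\bigr)=\rho_iF_i$ for
positive integers $\rho_i$.

Put $s=n-22=N-19$. For $8\le i\le13$, each displayed factor of $\gamma_i$
has nonnegative coefficients as a polynomial in $s$, and
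$\deg\gamma_i\le9$. So $\gamma_i/\rho_i$ has at most five even and five
odd terms in $s$. By Lagrange's theorem, each of their coefficients is a
sum of four rational squares. This gives
\[
\gamma_i/\rho_i=\sum_{k=1}^{20}p_{ik}^2+s\sum_{k=1}^{20}q_{ik}^2,
\qquad p_{ik},q_{ik}\in\QQ[s].
\]
Take $f=\sum_{i,k}p_{ik}g_i\eta_k$ and $f'=\sum_{i,k}q_{ik}g_i\eta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(c)}]
For $n\le22$ use part (a). For $n\ge23$, that is $N\ge20$,
Lemma~\ref{lem:merge} gives
\[
\Phi=\sum_{i=1}^5\gamma_iF_i+(-\gamma_6)\,T(2aB-T)
+(\gamma_7+2\gamma_6)\,aBT+\E(f^2)+(n-22)\,\E(f'^2).
\]
Here $\gamma_1,\ldots,\gamma_5$ and $-\gamma_6$ are positive, and so is
\[
\gamma_7+2\gamma_6=18N^2(N-1)(N-2)(N^2+7N+24).
\]
Each of $F_1,\ldots,F_5$ and $aBT$ comes from a graph, so it is a positive
rational multiple of the expectation of one square. The same holds for
$T(2aB-T)$, by \eqref{eq:square} with a triangle on three further
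variables. Thus $\E\Delta_{n,4}=\sum_{j=1}^9c_j(n)\E(f_j^2)$, with
$c_j(n)>0$ and with forms $f_j$ in the differences of at most $23$
variables. Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\section{Higher terminal degrees}\label{sec:higher}

The sum-of-squares property alone has a proof without tables, which works
for every derivative and confirms \cite[Conjecture~1.1]{RS}. The passage
through the Hermite matrix follows \cite{RS}, where the use of the
Bezoutian is also suggested. On the diagonal $s=t$ the argument gives a
sum of squares of the kind found by Gao and Wagner and by Kummer for
Newton-type inequalities; see \cite{Kummer}.

\begin{proposition}\label{prop:all}
For $2\le r\le n$, the polynomial $\disc(P^{(n-r)})$ is a sum of squares
of polynomials in the differences.
\end{proposition}

\begin{proof}
For variables $u_1,\ldots,u_n,v_1,\ldots,v_n$, write
$u_I=\prod_{i\in I}u_i$, and similarly $v_J$. Then
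\[
e_r(u)e_{r-1}(v)-e_{r-1}(u)e_r(v)
=\sum_{i=1}^n(u_i-v_i)\sum_{I,J\not\ni i}\frac{u_Iv_J}{1+|I\setminus J|},
\]
where $I,J$ run over $(r-1)$-subsets. Indeed, for $|I'|=r$ the monomial
$u_{I'}v_J$ arises on the right once for each $i\in I'\setminus J$, with
weight $1/|I'\setminus J|$. The negative terms match by symmetry. The
matrix with entries $1/(1+|I\setminus J|)=\int_0^1y^{|I\triangle J|/2}\,dy$
is positive semidefinite, since the integrand is a principal submatrix of
a Kronecker power of
$\bigl(\begin{smallmatrix}1&\sqrt y\\ \sqrt y&1\end{smallmatrix}\bigr)$.

Let $p$ be the monic multiple of $P^{(n-r)}$, and put $u_i=s-x_i$,
$v_i=t-x_i$. Then $p(s)$ and $p'(s)$ are positive multiples of $e_r(u)$ and
$e_{r-1}(u)$. Hence
\[
\frac{p(s)p'(t)-p'(s)p(t)}{s-t}=\sum_lg_l(s)g_l(t)
\]
for some $g_l\in\bR[x][t]$ of degree less than $r$ in $t$. The left side
is also the sum of $\frac{p(s)}{s-\xi}\frac{p(t)}{t-\xi}$ over the roots
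$\xi$ of $p$. Now $p(t)/(t-\xi)=\sum_{j<r}\xi^jh_j(t)$, where
$h_j\in\bR[x][t]$ is monic of degree $r-1-j$ and does not depend on $\xi$.
Expanding the $g_l$ in the basis $h_j$ shows that the Hermite matrix
$H=(\sum_\xi\xi^{i+j})_{0\le i,j<r}$ equals $A^{\mathsf T}A$ for a matrix
$A$ over $\bR[x]$. By the Cauchy--Binet formula, $\disc(p)=\det H$ is a
sum of squares. Finally, replace each $x_i$ by $x_i-x_n$.
\end{proof}

This argument does not decide for which $n$ the discriminant lies in the
square-graph cone when $r\ge5$.

\appendix
\section{Coefficient tables}\label{app:tables}

In both tables a blank entry is zero. The numbers $A_{\nu\lambda}$ in
Table~\ref{tab:counts} are the usual transition coefficients from
elementary to monomial symmetric functions. They are computed by deleting
a column of the matrix: $A_{\nu\lambda}$ is the sum of the numbers
$A_{\nu',(\lambda_2,\lambda_3,\ldots)}$ over all ways of obtaining $\nu'$
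by lowering $\lambda_1$ of the parts of $\nu$ by one.

\begin{table}[ht]
\footnotesize
\setlength{\arraycolsep}{4pt}
\[
\begin{array}{lr|rrrrr|rrrrr|rrr}
\nu&u_\nu&642&633&552&543&444&3333&4332&5322&6222&4422&33222&42222&2^6\\
\hline
444&32n^3n_1^2n_2& & & & & &1& & & & &6& &90\\
4431&-96n^2n_1^2n_2n_3& & & & & &4&1& & & &39&12&480\\
4422&-96n^2n_1n_2^2n_3& & & & & &6&2& & &1&68&28&795\\
4332&216n^2n_1n_2n_3^2& & & & & &12&5& & &2&117&48&1200\\
3333&-81n^2n_1n_3^3& & & & &1&24&12& & &6&204&90&1860\\
44211&144nn_1^2n_2^2n_3& & & & & &12&5&1& &2&153&76&1710\\
43311&-12nn_1^2n_2n_3^2& & & & & &28&12&2& &4&264&126&2580\\
43221&-240nn_1n_2^2n_3^2& & & & & &48&24&5& &12&467&244&4260\\
33321&108nn_1n_2n_3^3& & & &1&3&108&58&12& &30&828&438&6660\\
42222&72nn_2^3n_3^2& & & & & &90&48&12& &28&828&456&7020\\
33222&-36nn_2^2n_3^3& & &1&3&6&204&117&31& &68&1486&828&11100\\
441111&-36n_1^3n_2^2n_3& & & & & &24&12&4&1&6&344&201&3690\\
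432111&72n_1^2n_2^2n_3^2& & & & & &108&58&18&3&30&1056&610&9180\\
333111&-32n_1^2n_2n_3^3& &1& &3&6&256&141&42&6&72&1884&1080&14400\\
422211&-24n_1n_2^3n_3^2& & & & & &204&117&39&6&68&1875&1116&15120\\
332211&12n_1n_2^2n_3^3&1&2&2&8&15&480&286&96&15&168&3386&2026&24060
\end{array}
\]
\caption{The weights $u_\nu$, with $n_j=n-j$, and the numbers
$A_{\nu\lambda}$.}
\label{tab:counts}
\end{table}

The weighted column sums $w_\lambda=\sum_\nu u_\nu A_{\nu\lambda}$ that
enter \eqref{eq:columns} are
\begin{align*}
w_{642}&=12N^3(N+1)^2(N+2),\\
w_{633}&=-8N^3(N+1)(N+2)(N+5),\\
w_{552}&=-12N^3(N+1)^2(N+5),\\
w_{543}&=12N^3(N+1)(N+11),\\
w_{444}&=3N^3(5N^3-8N^2-95N-190),\\
w_{3333}&=-24(N^6+2N^5-13N^4+88N^3-78N^2-144),\\
w_{4332}&=-36N(N^4-10N^3+17N^2-32N+48),\\
w_{5322}&=-12N(N^5+7N^4-13N^3+17N^2-12N-48),\\
w_{6222}&=24N(N+1)(N+2)(N^3-N^2-6),\\
w_{4422}&=6N^2(7N^4-21N^2-114N+224),\\
w_{33222}&=-12(N^6+14N^5-103N^4+376N^3-1224N^2+2064N-1728),\\
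w_{42222}&=18N(5N^5-8N^4+N^3-190N^2+504N-912),\\
w_{2^6}&=180(N^6-4N^5+5N^4-98N^3+360N^2-1152N+1728).
\end{align*}

\begin{table}[ht]
\footnotesize
\setlength{\arraycolsep}{4pt}
\[
\begin{array}{l|rrrrr|rrrrr|rrr}
\lambda&642&633&552&543&444&3333&4332&5322&6222&4422&33222&42222&2^6\\
z_\lambda&1&2&2&1&6&24&2&2&6&4&12&24&720\\
\hline
K&1&-1&-1&2&-1&1&-3&2&-1&1& & & \\
G&3&-1&-2&-2&2&-8&23&-14&5&-7&2&-3& \\
TC&1&-1& & & &10&-25& &-1&15&10&-15& \\
aBC&1& & & & & &-10& &3&15&-30&45& \\
B^3& & & & &1& & & & &9& &27&27\\
T^2& & & & & &1&-2& & &1&2&-2&1\\
aBT& & & & & & &-1& & &1&-3&2&-3\\
a^2U& & & & & & & &-3&1&2&2&-3& \\
a^3C& & & & & & & & &1& &-10&15& \\
a^2B^2& & & & & & & & & &1& &6&9\\
a^3T& & & & & & & & & & &-1&1&-1\\
a^4B& & & & & & & & & & & &1&3\\
a^6& & & & & & & & & & & & &1\\
\hline
BR&1& & &-2&1& &-2&-6&3&4&-6& &-9\\
V&2&-1&-2&2&-1& &1&-2&2&-1& &-1&-1\\
Y& & & & &1&-8&12&-24&8&21&-12&27&7\\
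TS&1&-1& & & & &-3& &-1&3&-4&1&-4
\end{array}
\]
\caption{The coefficients of $\mu_\lambda$ in $F_1,\ldots,F_{13}$ and in
the four graphs on the right of \eqref{eq:r1}--\eqref{eq:r4}. No other
monomials occur.}
\label{tab:graphs}
\end{table}

\clearpage
\end{document}
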